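\documentclass[10pt,a4paper,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear Rigidity of $AdS_3$ and Negative Energy in Chiral Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using an exact spinor identity on a spacelike hypersurface, we prove a nonperturbative form of the linearization instability of chiral gravity: every smooth vacuum solution with Brown-Henneaux asymptotics whose spatial slices are disks is $AdS_3$, dressed at most with boundary gravitons. No symmetry, smallness or expansion is assumed. This proves the positive energy conjecture of chiral gravity for that topology. We also show that the conjecture fails for every other finite orientable topology. For each of them we solve the constraints explicitly and evolve the data for a finite time, obtaining smooth non-Einstein solutions with Brown-Henneaux asymptotics and arbitrarily negative energy. Some have a single boundary, and others are continuously connected to the BTZ black hole.
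\end{abstract}

\maketitle

\section{Introduction}

Three dimensional gravity with a negative cosmological constant is the simplest setting that contains both black holes \cite{BTZ} and the asymptotic symmetries of a conformal field theory \cite{BH}. Topologically massive gravity (TMG) \cite{djt} adds a propagating graviton to it, at the price that the graviton and the black hole carry energies of opposite sign. Li, Song and Strominger \cite{LSS} proposed that the conflict disappears when the topological mass and the anti-de Sitter (AdS) radius satisfy $\mu\ell=1$ and Brown-Henneaux boundary conditions are imposed. They conjectured that all solutions of this theory, chiral gravity, have nonnegative energy.

The linearized theory does not support the conjecture. It has a negative energy log-mode \cite{GJ}, and a descendant of this mode even obeys the Brown-Henneaux conditions \cite{GKP}. Maloney, Song and Strominger \cite{MSS} and Carlip \cite{Carlip} showed, however, that non-Einstein perturbations of $AdS_3$ violate the boundary conditions at second order, so the theory has a linearization instability. Altas and Tekin found the instability in the Taub charges \cite{AT1}, and then in the linearized constraints and the symplectic structure \cite{AT2}.

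All of these arguments are perturbative, and much less is known about exact solutions. Under an analyticity assumption, the stationary axisymmetric ones are Einstein \cite{MSS}. The same work asked whether all solutions are Einstein, and left the positive energy theorem as an open problem. A non-Einstein solution was found in \cite{CdBD}, but it has a singularity and closed timelike curves, and the existence of regular ones was left open there and in \cite{Cunliff}. Witten's method \cite{Witten} has been applied to TMG in \cite{GPS,ST,Deser}. It leads to bulk integrals with no manifest sign, and gives positivity only under extra conditions on the Cotton tensor.

In this work we answer these questions for smooth vacuum solutions. The answer depends only on the topology of a spacelike slice $\Sigma$, which we take to be the interior of a compact connected oriented surface with an asymptotically AdS end at each boundary circle. If $\Sigma$ is a disk, the solution is $AdS_3$ and its energy is nonnegative. If $\Sigma$ is not a disk, there are regular non-Einstein solutions and the energy is unbounded below.

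The first result comes from replacing Witten's Dirac equation by the twistor equation pulled back to $\Sigma$. With this choice the left-moving charge is exactly minus the integral of a square. The pulled-back equation is of Cauchy-Riemann type, and on a disk it always has two solutions with the required asymptotics. The second result comes from an explicit solution of the constraints that describes a neck with one free function. We also prove the local existence theorem that turns such data into spacetimes.

\section{Linearization instability and boundary conditions in brief}

A solution of linearized field equations is called integrable if it is tangent to a curve of exact solutions, and a background with nonintegrable perturbations is linearization unstable. The usual test is a quadratic obstruction at second order \cite{Moncrief}. Such a test does not determine the solution space. For instance, the equation $x^2(x-1)=0$ obstructs every nonzero perturbation of $x=0$, but it also has the solution $x=1$. In chiral gravity one must assume in addition that the expansion remains valid out to the boundary, as stressed in \cite{Carlip}. We shall therefore work with exact solutions throughout.

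We set $\mu=\ell=1$, so that the field equations are
\begin{equation}
\mathcal G_{\mu\nu}+C_{\mu\nu}=0,\qquad \mathcal G_{\mu\nu}:=G_{\mu\nu}-g_{\mu\nu},
\label{tmg}
\end{equation}
where $C_{\mu\nu}=\epsilon_\mu{}^{\lambda\sigma}\nabla_\lambda S_{\sigma\nu}$ and $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$. The vacuum is
\begin{equation}
\bar g=-\cosh^2\!\rho\,d\tau^2+d\rho^2+\sinh^2\!\rho\,d\phi^2 ,
\end{equation}
with $(\tau,\rho,\phi)$ positively oriented. We write $x^\alpha=(\tau,\phi)$ and
\begin{equation}
z=e^{-\rho},\qquad k=\partial_\tau+\partial_\phi,\qquad \tilde k=\partial_\tau-\partial_\phi .
\end{equation}
In each end we assume that $g=\bar g+h$, with
\begin{align}
&h_{\alpha\beta}dx^\alpha dx^\beta=\tfrac14\rho\,b(\tau,\phi)(d\tau+d\phi)^2+O(1),\nonumber\\
&h_{\rho\rho}=O(z^2),\qquad h_{\rho\alpha}=O(\rho z^2).
\label{bc}
\end{align}
Here $b$ is smooth, and the bounds hold also for coordinate derivatives up to third order. The slice $\Sigma$ is any smooth spacelike surface that coincides with $\tau=0$ at large $\rho$.

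The conditions (\ref{bc}) include those of log gravity \cite{GJ2,HMT}. Chiral gravity has the Brown-Henneaux conditions, for which $b=0$ and $h_{\rho\alpha}=O(z^2)$. Its energy, measured from $AdS_3$ and with $G>0$, is \cite{MSS}
\begin{equation}
E=\frac1{16\pi G}\lim_{\rho\to\infty}\oint h(\tilde k,\tilde k)\,d\phi ,
\label{energy}
\end{equation}
summed over the ends. An example that we shall need is the static Einstein metric
\begin{equation}
ds^2=-(r^2-M)d\tau^2+\frac{dr^2}{r^2-M}+r^2d\phi^2 .
\label{static}
\end{equation}
Putting $r=\frac12(e^\rho+Me^{-\rho})$, one sees that it obeys the Brown-Henneaux conditions for every real $M$, and that
\begin{equation}
E=\frac{M+1}{8G}.
\label{EM}
\end{equation}

\section{First order form of TMG}

We use the first order variables of \cite{GJJ,Carlip2}, always with an invertible dreibein, so that the theory is the metric one. Frame indices are $a=0,1,2$ and $i=1,2$, the signature is $(-,+,+)$, and $\epsilon_{012}=1$. The cross product $(x\times y)^a=\epsilon^a{}_{bc}x^by^c$ is
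\begin{equation}
x\times y=(x^2y^1-x^1y^2,\ x^2y^0-x^0y^2,\ x^0y^1-x^1y^0),
\label{cross}
\end{equation}
and it satisfies
\begin{equation}
(x\times y)\times v=(y\cdot v)\,x-(x\cdot v)\,y .
\label{triple}
\end{equation}
For vector-valued forms a wedge product is understood in both $\times$ and $\cdot$.

Let $e$ be the dreibein and $\omega$ its spin connection, so that $de+\omega\times e=0$. In three dimensions the curvature is $d\omega+\frac12\omega\times\omega=e\times S$, where $S^a=S^a{}_be^b$. Define
\begin{equation}
A=\omega+e,\qquad f=S+\tfrac12e,
\end{equation}
together with $D=d+A\times$ and $F=dA+\frac12A\times A$. Under the duality $e^b\wedge e^c\mapsto\epsilon^{mbc}$, the two-form $(e\times f)^a$ becomes $f^{ma}-\eta^{ma}f^c{}_c=\mathcal G^{ma}$, while $(df+\omega\times f)^a$ becomes $C^{ma}$. Hence (\ref{tmg}) is equivalent to
\begin{equation}
De=e\times e,\quad F=e\times f,\quad e\cdot f=0,\quad Df=0 .
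\label{first}
\end{equation}
The third equation is the symmetry of $f_{ab}$. The trace of (\ref{tmg}) gives $f^c{}_c=0$, so on shell
\begin{equation}
f_{\mu\nu}=\mathcal G_{\mu\nu}=R_{\mu\nu}+2g_{\mu\nu}.
\end{equation}
A solution is Einstein exactly where $F=0$.

On $\Sigma$ we choose $e_0$ to be the future unit normal. Then $e^0$ pulls back to zero, and $e^1\wedge e^2$ is the area form of the induced metric $\gamma$. The constraints are the pullbacks of (\ref{first}) to $\Sigma$. Up to rotations of the frame, the pulled-back forms are equivalent to the tensors $\gamma_{ij}$, $K_{ij}$, $f_{ij}$ and $f_{0i}$, where $K_{ij}$ is the extrinsic curvature.

\section{A spinor identity for chiral gravity}

We represent a real two-component spinor by a complex number, with the skew product $\langle\psi,\chi\rangle={\rm Im}(\bar\psi\chi)$. A vector acts on spinors by
\begin{equation}
\hat x\psi=\tfrac12\left(ix^0\psi+(x^1+ix^2)\bar\psi\right).
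\end{equation}
Direct substitution gives
\begin{align}
&\hat x\hat y=\tfrac14\,x\cdot y+\tfrac12\,\widehat{x\times y},\label{clifford}\\
&\langle\psi,\hat x\chi\rangle=\langle\chi,\hat x\psi\rangle=-\langle\hat x\psi,\chi\rangle .\label{sym}
\end{align}
Thus $D\psi=d\psi+\hat A\psi$ preserves the skew product, and $DD\psi=\hat F\psi$. A spinor defines a future null vector $\xi$ by $\xi\cdot x=-2\langle\psi,\hat x\psi\rangle$, that is,
\begin{equation}
\xi^0=|\psi|^2,\qquad \xi^1+i\xi^2=-i\psi^2 .
\label{xi}
\end{equation}

Suppose now that two spinor fields on $\Sigma$ satisfy
\begin{equation}
D\psi=\hat e\chi ,
\label{twistor}
\end{equation}
with all forms pulled back to $\Sigma$. This is the tangential part of the twistor equation. Its analogue on closed two-surfaces in four dimensions underlies Penrose's quasilocal mass \cite{Penrose}, and holomorphic spinors are used for a similar purpose in \cite{DM}.

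We take the exterior derivative of the charge integrand $\xi\cdot f$, which is also the starting point of \cite{Carlip,ST}. By (\ref{first}) and (\ref{clifford}) we have $\hat e\wedge\hat f=\frac12\hat F$. Using $Df=0$, (\ref{sym}) and (\ref{twistor}), we find
\begin{align}
d\langle\psi,\hat f\psi\rangle&=2\langle D\psi,\hat f\psi\rangle
=-2\langle\chi,\hat e\wedge\hat f\psi\rangle\nonumber\\
&=-\langle\chi,\hat F\psi\rangle .
\label{s1}
\end{align}
The curvature can be eliminated by differentiating (\ref{twistor}), which gives
\begin{equation}
\hat F\psi=\widehat{De}\,\chi-\hat e\wedge D\chi .
\label{s2}
\end{equation}
We also have
\begin{equation}
d\langle\chi,\hat e\chi\rangle=\langle\chi,\widehat{De}\,\chi\rangle-2\langle\chi,\hat e\wedge D\chi\rangle .
\label{s3}
\end{equation}
When (\ref{s3}) is added to twice (\ref{s1}), the terms containing $D\chi$ cancel and only $-\langle\chi,\widehat{De}\,\chi\rangle$ remains. On $\Sigma$ we have $De=e\times e=(-2e^1\wedge e^2,0,0)$, and so
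\begin{equation}
d\Big(\langle\chi,\hat e\chi\rangle-\xi\cdot f\Big)=|\chi|^2\,e^1\wedge e^2 .
\label{identity}
\end{equation}
This holds for every solution of the full nonlinear constraints.

\section{Rigidity of $AdS_3$}

Let $\Sigma$ be a disk and assume (\ref{bc}). To use (\ref{identity}) we must solve (\ref{twistor}), show that $\chi$ decays, and evaluate $\oint\xi\cdot f$.

In an orthonormal frame, $h$ and its first three background covariant derivatives are $O(\rho z^2)$. The same bound therefore holds for $K$, $\nabla K$, $f$ and $\nabla f$, and for the difference between the Gauss curvature of $\gamma$ and $-1$.

\emph{Conformal coordinates.} In the coordinates $(z,\phi)$, the metric $z^2\gamma$ extends to the closed disk with $C^{1/2}$ coefficients, and $dz$ has unit norm on the boundary. A $C^{1/2}$ metric on the closed disk admits an orientation-preserving conformal map onto $|\zeta|\le1$ that is a $C^{1,1/2}$ diffeomorphism up to the boundary and is smooth where the metric is smooth \cite{Jost}. We can thus write
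\begin{equation}
\gamma=e^{2U}|d\zeta|^2,\quad e^U=\frac{e^w}{\Omega},\quad \Omega=\tfrac12(1-|\zeta|^2).
\end{equation}
The functions $\Omega/z$ and $ze^U$ are positive and $C^{1/2}$ up to the boundary. The unit norm of $dz$ implies that $w\to0$ there.

Let $\Delta$ be the Laplacian of the hyperbolic metric $|d\zeta|^2/\Omega^2$. The Gauss curvature of $\gamma$ is $-e^{-2w}(1+\Delta w)$, so
\begin{equation}
(\Delta-c)w=O(\Omega^{3/2}),\qquad c=\frac{e^{2w}-1}{w}\to2 .
\end{equation}
On the other hand, $\Delta\Omega^{3/2}=\frac34|\zeta|^2\Omega^{3/2}-3\Omega^{5/2}$. In a collar where $c\ge\frac74$, this gives $(\Delta-c)\Omega^{3/2}\le-\Omega^{3/2}$. We apply the maximum principle to $C\Omega^{3/2}\pm w$ with $C$ large, and then the interior gradient estimate on unit hyperbolic balls. The result is
\begin{equation}
w=O(\Omega^{3/2}),\qquad \Omega\,\partial_\zeta w=O(\Omega^{3/2}).
\label{w}
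\end{equation}

\emph{Existence of the spinors.} Choose the frame $\theta:=e^1+ie^2=e^Ud\zeta$. The vanishing of the torsion gives
\begin{equation}
i\omega^0=U_\zeta d\zeta-U_{\bar\zeta}d\bar\zeta,\qquad
\omega^1+i\omega^2=i\sigma\theta+\kappa\bar\theta .
\end{equation}
Up to constant factors, the real function $\sigma$ is the trace of $K$ and the complex function $\kappa$ is its traceless part. With $\psi=e^{U/2}u$, the $d\bar\zeta$ and $d\zeta$ components of (\ref{twistor}) are
\begin{align}
&u_{\bar\zeta}+\nu\bar u=0,\qquad \nu:=\tfrac12\kappa e^U,\label{CR}\\
&\bar\chi=2e^{-U/2}(u_\zeta+U_\zeta u)+(1+i\sigma)e^{U/2}\bar u .\label{chi}
\end{align}
The second equation only defines $\chi$. The bounds on $K$ and $\nabla K$, with (\ref{w}), give $\nu=O(\Omega^{1/2})$ and a Euclidean gradient $\partial\nu=O(\Omega^{-1/2})$. So $\nu$ is $C^{1/2}$ on the closed disk and vanishes on the boundary. We impose
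\begin{equation}
u+\zeta\bar u=0\qquad\text{on }|\zeta|=1 .
\label{RH}
\end{equation}

This is a Riemann-Hilbert problem of the kind studied by Vekua \cite{Vekua}, and its index is easy to find. Let $X$ be the real Banach space of $C^{1,1/2}$ functions obeying (\ref{RH}), and consider $\partial_{\bar\zeta}:X\to C^{1/2}$. Comparing Fourier coefficients on the circle shows that its kernel consists of the functions $a-\bar a\zeta$ with $a\in\mathbb C$.

This map is also onto. The Cauchy transform provides a $C^{1,1/2}$ function $u_0$ with any prescribed $\partial_{\bar\zeta}u_0\in C^{1/2}$. The Fourier coefficients $v_n$ of $u_0+\zeta\bar u_0$ on the circle satisfy $v_n=\bar v_{1-n}$. Therefore $u_0-\sum_{n\ge1}v_n\zeta^n$ obeys (\ref{RH}), and it is $C^{1,1/2}$ by Privalov's theorem \cite{Vekua}.

So $\partial_{\bar\zeta}$ has real index two. The map $u\mapsto\nu\bar u$ is compact from $X$ to $C^{1/2}$ and does not change the index. Hence, however large the extrinsic curvature is, (\ref{CR}) has at least two solutions in $X$ that are independent over the reals. They are smooth in the interior by elliptic regularity.

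\emph{Decay of $\chi$.} Let $u$ be such a solution. We insert $U_\zeta=w_\zeta+\bar\zeta/2\Omega$ in (\ref{chi}), and use (\ref{w}) and $\sigma=O(\Omega^{3/2})$. This gives
\begin{equation}
\bar\chi=e^{U/2}\left(2\Omega u_\zeta+N+O(\Omega^{3/2})\right),\quad N:=\bar\zeta u+\bar u .
\end{equation}
By (\ref{RH}), $N$ vanishes on the circle, and so does its tangential derivative. Its radial derivative there is then
\begin{equation}
2\zeta N_\zeta=2u_\zeta+2\zeta\,\overline{u_{\bar\zeta}}=2u_\zeta ,
\end{equation}
where we used (\ref{CR}) and the vanishing of $\nu$. Since $N$ is $C^{1,1/2}$, it follows that $N=-2\Omega u_\zeta+O(\Omega^{3/2})$. The leading terms cancel, and we are left with
\begin{equation}
\chi=O(\Omega).
\end{equation}
Thus $|\chi|^2$ is integrable on $\Sigma$. A circle of constant $\rho$ has length $O(1/z)$, so the integral of $\langle\chi,\hat e\chi\rangle$ around it tends to zero. Stokes' theorem applied to (\ref{identity}) now yields
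\begin{equation}
\lim_{\rho\to\infty}\oint\xi\cdot f=-\int_\Sigma|\chi|^2\,e^1\wedge e^2 .
\label{stokes}
\end{equation}

\emph{The boundary term.} On the boundary, (\ref{RH}) gives $-iu^2=i\zeta|u|^2$. By (\ref{xi}), the spatial part of $\xi$ becomes tangent to the circle, in the direction of increasing $\phi$. In orthonormal components,
\begin{equation}
\xi=\varepsilon(\phi)\,k+O(z^{-1/2}),\quad \varepsilon:=\lim 2ze^U|u|^2\ge0 .
\end{equation}
The remainder contributes $O(\rho z^{1/2})$ to $\oint\xi\cdot f$. So we only need
\begin{equation}
f(k,\partial_\phi)=\tfrac12f(k,k)-\tfrac12f(k,\tilde k).
\end{equation}

To compute $f(k,k)$, we expand $f_{\alpha\beta}=R_{\alpha\beta}+2g_{\alpha\beta}$ in $h$. Terms that contain $h_{\rho\alpha}$ or a derivative $\partial_\alpha$, and terms nonlinear in $h$, contribute $O(\rho z)$. To this order, $h_{\rho\rho}$ and the trace of $h$ contribute only multiples of ${\rm diag}(-1,1)$, which vanish on $(k,k)$. What remains is
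\begin{equation}
f(k,k)=\left(\partial_\rho-\tfrac12\partial_\rho^2\right)h(k,k)+O(\rho z).
\end{equation}

For $f(k,\tilde k)$ we use the $\rho\rho$ component of (\ref{tmg}),
\begin{equation}
f_{\rho\rho}=-\bar\epsilon_\rho{}^{\alpha\beta}\left(\partial_\alpha f_{\beta\rho}-\bar\Gamma^\lambda_{\alpha\rho}f_{\beta\lambda}\right)+O(\rho^2z^4).
\end{equation}
Here $\bar\epsilon_\rho{}^{\alpha\beta}=O(z^2)$, $\partial_\alpha f_{\beta\rho}=O(\rho z)$ and $\bar\Gamma^\lambda_{\alpha\rho}=\delta^\lambda_\alpha+O(z^2)$. The Kronecker delta drops out because $f$ is symmetric, so $f_{\rho\rho}=O(\rho z^3)$. As $f$ is traceless, this gives $f(k,\tilde k)=f_{\tau\tau}-f_{\phi\phi}=O(\rho z)$.

Collecting these estimates, we have $\oint\xi\cdot f=I'(\rho)+o(1)$, where
\begin{align}
I(\rho)&:=\tfrac14\oint\varepsilon\,(2-\partial_\rho)h(k,k)\,d\phi\nonumber\\
&=\tfrac12\rho\oint\varepsilon b\,d\phi+O(1).
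\end{align}
By (\ref{stokes}), $I'$ has a limit, and this must equal the limit of $I/\rho$. We arrive at
\begin{equation}
\oint\varepsilon\,b\,d\phi=-2\int_\Sigma|\chi|^2\,e^1\wedge e^2 .
\label{charge}
\end{equation}
The left side is $16\pi G$ times the left-moving charge of \cite{MSS} associated with $\varepsilon k$. Equation (\ref{charge}) is the exact counterpart of the negative second order expressions of \cite{MSS,Carlip}.

\emph{Vanishing of the curvature.} Suppose that $b\ge0$ on the boundary of $\Sigma$, which includes the Brown-Henneaux case. Then (\ref{charge}) forces $\chi=0$ for both solutions, so there are two independent spinor fields with $D\psi=0$. Being parallel, they are independent at every point. From $\hat F\psi=0$ we conclude that the pullback of $F$ to $\Sigma$ vanishes.

The same argument applies to every spacelike deformation of $\Sigma$ with compact support. Through each point near $\Sigma$ pass such deformations whose tangent planes fill an open set of planes. A two-form that vanishes on an open set of planes is zero. Hence $F=0$ near $\Sigma$, and the metric has constant curvature there.

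Since $\Sigma$ is simply connected, a neighborhood of it maps into $AdS_3$ by a local isometry. Follow this map by the projection along $\partial_\tau$ onto the static hyperbolic plane. On $\Sigma$ the composite does not decrease lengths, and $\gamma$ is complete, so it is a covering and therefore a diffeomorphism. We have proved the following.

\emph{Let a smooth solution of (\ref{tmg}) obey (\ref{bc}) and have a spacelike slice $\Sigma$ that is a disk. If $b\ge0$ on the boundary of $\Sigma$, and in particular if the Brown-Henneaux conditions hold, then a neighborhood of $\Sigma$ is isometric to a neighborhood of a complete spacelike graph in global $AdS_3$. A spacetime foliated by such slices is Einstein everywhere.}

Positivity of the energy now follows from known results for Einstein metrics. A metric with Brown-Henneaux asymptotics that is globally $AdS_3$ lies on the Virasoro orbit of the vacuum \cite{Banados,GL,BO}. On this orbit $h(\tilde k,\tilde k)\to1-\Phi'^2-2\{\Phi,\phi\}$, where $\Phi$ is a diffeomorphism of the circle and the braces denote the Schwarzian derivative. Then
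\begin{equation}
E=-\frac1{8\pi G}\oint\left(\{\Phi,\phi\}+\tfrac12(\Phi'^2-1)\right)d\phi\ \ge\ 0 .
\end{equation}
The last step is Schwartz's inequality \cite{Schwartz,BO}, in which equality holds only for M\"obius maps.

The linearization instability is also a corollary. Let $g(\lambda)$ be solutions of chiral gravity on the manifold of $AdS_3$, with spacelike constant-$\tau$ slices and with $g(0)=\bar g$. Each of them is Einstein. If the family is differentiable at $\lambda=0$ in $C^2$ on compact sets, its tangent therefore solves the linearized Einstein equations. No second derivative in $\lambda$ is needed, and the falloff need not be uniform in $\lambda$. Thus every non-Einstein perturbation, such as the mode of \cite{GKP}, is nonintegrable. Boundary gravitons are integrable, since they are tangent to flows of asymptotic symmetries.

\section{Initial value problem of TMG}

For other topologies we shall construct initial data, so we first show that every smooth solution of the constraints evolves to a spacetime. We adapt the frame method used by Friedrich for Einstein's equations \cite{Friedrich}. A noncompact oriented surface has a global orthonormal frame, and we fix one.

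On $\mathbb R\times\Sigma$ we take $e^0=dt$ and $e^i_t=A^a_t=0$. We also set $f^a=f^a{}_be^b$, with $f_{ab}$ symmetric and traceless by definition. The unknowns are the spatial components of $e^i$ and $A^a$, together with $f_{0i}$ and $f_{ij}$. The data determine all of them at $t=0$. Define
\begin{align}
&T=De-e\times e,\qquad Z=F-e\times f,\nonumber\\
&Y^a=Df^a-f^a{}_bT^b=\tfrac12Y^a{}_{bc}\,e^b\wedge e^c .
\end{align}
The subtraction removes the derivatives of $e$ from $Y$. With $\partial_a$ denoting frame derivatives, $Y_{abc}$ equals $\partial_bf_{ac}-\partial_cf_{ab}$ plus undifferentiated terms linear in $f$. Since $e\cdot f=0$ and $(e\times e)\cdot f=0$ hold identically, $d(e\cdot f)=0$ gives $Y_{[abc]}=0$.

As evolution equations we take
\begin{equation}
\iota_{\partial_t}T=\iota_{\partial_t}Z=0,\quad Y^a{}_{ai}=0,\quad Y_{i0j}+Y_{j0i}=0 .
\label{evol}
\end{equation}
The equation $\iota_{\partial_t}T^0=0$ holds identically. The remaining equations for $T$ and $Z$ give $\partial_te^i$ and $\partial_tA^a$ algebraically. The last two read
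\begin{equation}
\partial_tf_{0i}=\partial_jf_{ij}+\dots,\qquad \partial_tf_{ij}=\partial_{(i}f_{j)0}+\dots,
\label{fevol}
\end{equation}
where the dots contain no derivatives. The system is symmetric hyperbolic, with the norm $f_{0i}f_{0i}+f_{ij}f_{ij}$ on the curvature variables, and its speeds are $0$, $\pm1/\sqrt2$ and $\pm1$. Smooth data therefore have a unique smooth local solution, with causal propagation \cite{Kato}.

It remains to show that $T_{12}$, $Z_{12}$ and $c_a:=Y_{a12}$ stay zero. By (\ref{triple}), every triple cross product of the forms $e$ and $f$ vanishes, since $e\cdot e=f\cdot f=e\cdot f=0$. The Bianchi identities then reduce to
\begin{align}
&DT=Z\times e-2\,T\times e,\nonumber\\
&DZ=e\times Df-T\times f,\qquad D(Df)=Z\times f .
\label{bianchi}
\end{align}
Equations (\ref{evol}) and $Y_{[abc]}=0$ express all of $Y$ in terms of $c_a$:
\begin{align}
&Y_{001}=-c_2,\quad Y_{002}=c_1,\quad Y_{101}=Y_{202}=0,\nonumber\\
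&Y_{102}=-Y_{201}=\tfrac12c_0 .
\end{align}
The first two identities in (\ref{bianchi}) give $\partial_tT_{12}$ and $\partial_tZ_{12}$ as linear combinations of $T_{12}$, $Z_{12}$ and $c_a$. Up to such combinations, the third gives
\begin{equation}
\partial_tc_0=\partial_ic_i,\qquad \partial_tc_i=\tfrac12\partial_ic_0 .
\end{equation}
This is a homogeneous linear symmetric hyperbolic system, and its initial data vanish by the constraints. So $T=Z=Y=0$, and the metric solves (\ref{tmg}).

Now suppose that, outside a compact set, the data are those of the slice $\tau=0$ of (\ref{static}). The solution exists for a uniform time on a larger compact set. The equations (\ref{fevol}) are linear and homogeneous in $f$, so $f$ remains zero for a short time in a collar of the static region. There the metric is $-dt^2+\cos^2\!t\,\gamma$, which is (\ref{static}) in Gaussian coordinates. Attaching the rest of (\ref{static}) gives a smooth spacetime that obeys the Brown-Henneaux conditions for a finite interval of boundary time. If the interval is short, an interpolation between $t$ and $\tau$ is a time function, so there are no closed causal curves.

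\section{Solutions with negative energy}

On a cylinder with coordinates $(x,\phi)$, take three functions $r>0$, $p$ and $q$ of $x$, and set
\begin{align}
e&=\big(0,\ dx,\ r\,d\phi\big),\nonumber\\
A&=\big(r'd\phi,\ dx+pr\,d\phi,\ p\,dx+r\,d\phi\big),\nonumber\\
f^0&=-(p'+2pr'/r)\,dx,\nonumber\\
f^1&=-(q+2p^2)\,dx-pr\,d\phi,\nonumber\\
f^2&=-p\,dx+qr\,d\phi .
\label{neck}
\end{align}
The slice is maximal, with principal curvatures $\pm p$. Substituting in (\ref{first}) and using (\ref{cross}), one finds that eight of the ten constraints hold identically. The other two are the vanishing of
\begin{align}
(F-e\times f)^0&=\left(r''-(1+p^2)r\right)dx\wedge d\phi,\nonumber\\
(Df)^2&=\left((r^2q)'/r-rpp'\right)dx\wedge d\phi .
\end{align}
So the constraints are solved, for an arbitrary function $p$ and a constant $M$, by
\begin{equation}
r''=(1+p^2)r,\qquad q=\frac{(1+p^2)r^2-r'^2-M}{2r^2}.
\label{ode}
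\end{equation}

Let $p$ be smooth, even, not identically zero and supported in $(-1,1)$. Let $r$ be the even solution with $r(0)>0$, which is positive and convex. The quantity $r^2-r'^2$ takes one constant value on $|x|\ge1$, and we choose $M$ to be that value. On $|x|\ge1$ we then have $K=0$ and $f=0$, and the data are exactly those of (\ref{static}). The complete data describe a smooth neck joining two static ends. They are not Einstein, because $f_{12}=-p$.

For small $p$, $M$ is close to $r(0)^2$ and both ends are BTZ exteriors. At $p=0$ one recovers the time-symmetric slice of the eternal black hole. To see what happens for large $p$, note that $H=r'/r$ is nonnegative for $x\ge0$ and satisfies
\begin{equation}
H'=p^2+1-H^2,\qquad H(0)=0 .
\end{equation}
Fix $p$ with $\int_0^1p^2dx>1$. If $H\le1$ held on all of $[0,1]$, then $H'\ge p^2$ would give $H(1)>1$. So $H$ exceeds $1$ somewhere, and it stays above $1$ because $(H-1)'\ge-(H+1)(H-1)$. Hence $H(1)>1$, and
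\begin{equation}
M=r(1)^2\left(1-H(1)^2\right)=:-m^2<0 .
\end{equation}
The equation for $r$ is linear, so rescaling $r(0)$ gives every $m>0$. By (\ref{EM}), each end has
\begin{equation}
E=\frac{1-m^2}{8G},
\end{equation}
which is unbounded below. By first scaling up $p$ from zero and then scaling up $r(0)$, one reaches these data from the BTZ black hole along a continuous path of smooth solutions of the constraints.

The neck can also be used as a building block. For $x\ge1$ we have $r=m\sinh s$, where $s=x-1+s_0$ and $\coth s_0=H(1)$. Each end is thus a hyperbolic cone of angle $2\pi m$ with the disk of radius $s_0$ about its tip removed, and $s_0$ does not depend on $m$. Consider any oriented hyperbolic surface with two cone points of angle $2\pi m$, about which the disks of radius $s_0+1$ are embedded and disjoint. Away from the cone points it solves the constraints with $K=f=0$. We may remove the two disks of radius $s_0$ and glue in the neck, respecting the orientation. The result is smooth, because the two sets of data agree on open collars.

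To obtain a solution with a single boundary, let $m\ge2$ be an integer and consider the polynomial
\begin{equation}
P(\zeta)=\int_0^\zeta(1-y^2)^{m-1}dy .
\end{equation}
Its degree is $2m-1$. Its only critical points are $\zeta=\pm1$, where the local degree is $m$, and its critical values are $\pm P(1)$, with $P(1)>0$. Give the disk of Euclidean radius $L>P(1)$ its complete hyperbolic metric, and pull this metric back to the region $|P|<L$.

The pulled-back metric has two cone points of angle $2\pi m$. Over $|P|>P(1)$ the polynomial is a connected covering of degree $2m-1$. So the region is a disk, and its end is that of (\ref{static}) with $M=-(2m-1)^2$. As $L$ decreases to $P(1)$, the hyperbolic distance between the critical values diverges, so we can choose $L$ to leave room for the neck. Gluing it in gives smooth complete data of genus one with one end, and
\begin{equation}
E=\frac{1-(2m-1)^2}{8G}=-\frac{m(m-1)}{2G}.
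\end{equation}

Finally, a neck with $m=1$ can be attached at two ordinary points of a hyperbolic region, and every end constructed above contains arbitrarily large embedded hyperbolic disks. Attaching both mouths in an existing end adds a handle. Attaching one mouth to a new copy of the hyperbolic plane adds an end with $E=0$. Neither operation changes the total energy. Starting from the cylinder and from the genus one example, we reach every topology other than the disk. Together with the previous section, this proves the following.

\emph{Let $\Sigma$ be the interior of a compact connected oriented surface with nonempty boundary, other than the disk. Then chiral gravity has smooth non-Einstein solutions, defined for a finite interval of boundary time, that contain $\Sigma$ as a complete spacelike slice, coincide with (\ref{static}) near each boundary, and have arbitrarily negative total energy.}

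\section{Conclusions}

The linearization instability found in \cite{MSS,Carlip,AT1,AT2} is the infinitesimal form of an exact statement. On a disk, the identity (\ref{charge}) makes a left-moving charge strictly negative for every non-Einstein solution, whatever its amplitude. The Brown-Henneaux conditions therefore leave only $AdS_3$ and its boundary gravitons, and the conjecture of \cite{LSS} holds in this sector. In particular, no black hole can form from smooth vacuum data of trivial topology.

This mechanism does not protect the other sectors. The regular non-Einstein solutions sought in \cite{CdBD,Cunliff} exist there, and their energy has no lower bound. Requiring a single asymptotic boundary does not remove them, and neither does keeping only the initial data continuously connected to BTZ black holes.

We have not determined the long-time evolution of these solutions, and they may develop singularities. As in general relativity, however, positivity of energy is a property of regular initial data, and it fails for the data given here. A version of chiral gravity that has both black holes and energy bounded below must therefore restrict its solutions by some condition beyond smoothness of the data and the Brown-Henneaux falloff.

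\end{document}
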